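\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\pHom}{p\text{-}\mathsf{Hom}}
\newcommand{\adw}{\mathsf{adw}}
\newcommand{\subw}{\mathsf{subw}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\PTIME}{\mathsf{PTIME}}
\newcommand{\wone}{\mathsf{W}[1]}
\newcommand{\core}{\operatorname{core}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ball}{\operatorname{Ball}}
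\newcommand{\tp}{\operatorname{top}}
\newcommand{\sz}[1]{\lVert #1\rVert}

\title{Submodular-Width Time with Polynomial Query Complexity\\ for Homomorphism Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every fixed arity, the data exponent of the PANDA algorithm can be attained, up to an arbitrarily small $\varepsilon$, with only polynomial dependence on the query. This holds even for queries that are merely equivalent to one of small width. If $A$ has arity $r$ and its core has submodular width at most $k$, we decide whether $A$ maps homomorphically to $B$ in time
\[
 2^{O_{k,\varepsilon}(r^2\log r)}\;\sz A^{O(k\log 2k)}\;\sz B^{k+\varepsilon}.
\]
Earlier algorithms with this data exponent have superpolynomial dependence on $A$, already for graphs. For arbitrary arity we also attain the exponent $k$ itself with singly exponential dependence on $A$.

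As a consequence, assuming $\FPT\ne\wone$, the homomorphism problem on a recursively enumerable class of structures is fixed-parameter tractable in the pattern if and only if it is fixed-parameter tractable in the arity alone. The $\FPT$--$\PTIME$ collapse of Grohe [JACM 2007] is the bounded-arity case.

The main tool is a closure procedure with two rules. Without ever partitioning the instance, it constructs a single polymatroid on variable--value pairs that is small on every input tuple and has few sets of small value.
\end{abstract}

\section{Introduction}\label{sec:intro}

Constraint satisfaction and Boolean conjunctive query evaluation both ask whether a relational structure $A$, the \emph{pattern}, has a homomorphism to a structure $B$, the \emph{host}. We write $A\to B$ if it does. In database terms $A$ is the query and $B$ is the data~\cite{CM77}. We consider the problem with the pattern restricted to a class $\cA$.
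\begin{center}
\begin{tabular}{ll}
\multicolumn{2}{l}{$\Hom(\cA)$}\\[2pt]
\emph{Input} & Structures $A\in\cA$ and $B$, with relations given as lists of tuples.\\
\emph{Question} & Is there a homomorphism from $A$ to $B$?
\end{tabular}
\end{center}
The version parameterised by $A$ is denoted $\pHom(\cA)$. Throughout, $r\ge2$ is an upper bound on the arity of the relations of $A$.

There are two families of structural algorithms for this problem. The first runs in time polynomial in both $A$ and $B$. Dalmau, Kolaitis, and Vardi~\cite{DKV02} gave such an algorithm when the core of $A$ has bounded treewidth. Grohe~\cite{Gro07} proved that, for bounded arity and assuming $\FPT\ne\wone$, no other recursively enumerable class is even fixed-parameter tractable. Further algorithms of this kind use generalised and fractional hypertree width~\cite{CD05,GM14}.

The second family chooses its tree decompositions according to the data. It begins with Marx's algorithm for patterns of bounded \emph{submodular width} $\subw$~\cite{Mar13}. The PANDA algorithm of Abo Khamis, Ngo, and Suciu~\cite{PANDA} made the exponent precise, evaluating a fixed pattern in time $\widetilde O(\sz B^{\subw(A)})$. Simpler algorithms with essentially this exponent have followed~\cite{Express,Jaguar,Guanaco}. Submodular width of the core is exactly the boundary of fixed-parameter tractability~\cite{Mar13,CGLP20}. Lanzinger~\cite{Lan26} recently established this under $\FPT\ne\wone$.

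Submodular width is smaller than fractional hypertree width already for the $4$-cycle, and the gap is unbounded in general~\cite{Mar11,Mar13}. The price has been the dependence on the pattern. Marx's bound is doubly exponential in the number of variables, and the later algorithms are analysed for a fixed query. When only the core of $A$ has small width, the core is first found by exhaustive search. Lanzinger~\cite{Lan26} avoids this price on sparse patterns by bounding fractional hypertree width in terms of submodular width, which returns the problem to the first family of algorithms at a loss in the exponent.

Our main theorem combines the guarantees of the two families.

\begin{theorem}\label{thm:main}
Fix rationals $k\ge1$ and $0<\varepsilon\le1$. There is a deterministic algorithm that, given structures $A,B$ with $\subw(\core(A))\le k$, decides whether $A\to B$ in time
\[
 2^{O_{k,\varepsilon}(r^2\log r)}\;\sz A^{O(k\log 2k)}\;\sz B^{k+\varepsilon}.
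\]
\end{theorem}

Subscripts list the parameters on which a hidden constant depends. In particular, neither polynomial exponent depends on the arity. To our knowledge the theorem is new even when $A$ is a graph and is its own core. We describe its two ingredients and its main consequence.

\paragraph{1) The exponent of PANDA with small query complexity}
The first ingredient treats patterns that themselves have small width.

\begin{theorem}\label{thm:eval}
Let $k\ge1$ be a given rational with $\subw(A)\le k$. Then $A\to B$ can be decided deterministically within each of the following bounds.
\begin{enumerate}[label=(\alph*)]
\item $2^{O_{k,\varepsilon}(r^2\log r)}\,\sz A^{k+O(1)}\,\sz B^{k+\varepsilon}$, for every fixed $0<\varepsilon\le1$.
\item $2^{O(kn^2\log 2n)}\,\sz A^{k+O(1)}\,\sz B^{k}\log^{O(1)}\sz B$, where $n=|V(A)|$.
\end{enumerate}
\end{theorem}

Part (b) places no restriction on the arity. It attains the exponent of PANDA with singly exponential query complexity, and the power of the logarithm is an absolute constant. The algorithm does not partition relations or solve linear programs, and it does not enumerate tree decompositions.

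\paragraph{2) Patterns whose core is unknown}
The second ingredient extends the reach of the pebble games of~\cite{DKV02,CD05} to \emph{adaptive width} $\adw$, which is at most submodular width.

\begin{theorem}\label{thm:sandwich}
Fix an integer $k\ge2$. There is a deterministic algorithm running in time $2^{O_k(r^2\log r)}(\sz A\sz B)^{O(k\log k)}$ that accepts $(A,B)$ if $A\to B$, and rejects $(A,B)$ if some structure $C$ with $\adw(C)\le k$ satisfies $C\to A$ and $C\not\to B$.
\end{theorem}

The structure $C$ is not given, and its size is unrestricted. The theorem allows us to compute cores of bounded width and to evaluate unions of conjunctive queries that are equivalent to unions of bounded width.

\paragraph{3) $\FPT$ iff $\FPT$ in the arity}
Combined with the known hardness result, Theorem~\ref{thm:main} gives a form of Grohe's collapse that applies to all recursively enumerable classes.

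\begin{theorem}\label{thm:collapse}
Let $\cA$ be a recursively enumerable class of structures. Assuming $\FPT\ne\wone$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The cores of the structures in $\cA$ have bounded submodular width.
\item $\pHom(\cA)\in\FPT$.
\item $\Hom(\cA)$ is fixed-parameter tractable when parameterised by the arity alone.
\item $\Hom(\cA)$ is solvable in time $2^{O(r^2\log r)}(\sz A+\sz B)^{O(1)}$, with constants depending on $\cA$.
\end{enumerate}
If $r^2\log r=O(\log\sz A)$ for $A\in\cA$, they are also equivalent to $\Hom(\cA)\in\PTIME$.
\end{theorem}

Thus, on a tractable class, the number of variables and constraints never has to appear in the superpolynomial part of the running time. We do not remove the dependence on the arity, so we do not prove that $\FPT$ and $\PTIME$ coincide on all classes of structures.

\paragraph{The method}
Earlier algorithms split the instance into parts and describe each part by a polymatroid on the variables. We instead build one polymatroid $b$ on the set of \emph{literals}, that is, pairs of a variable and a value. It has value about $\log(\sz A\sz B)$ on every input tuple, and only about $2^t$ sets have value below a chosen threshold $t$. A homomorphism is a set of literals, so the restriction of $b$ to it is a polymatroid on the variables. By the definition of submodular width, every homomorphism therefore has its own tree decomposition whose bags are all on our short list. One dynamic program searches all these decompositions together.

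\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:poly} constructs the polymatroid, and Section~\ref{sec:eval} uses it to prove Theorem~\ref{thm:eval}. Section~\ref{sec:core} proves Theorem~\ref{thm:sandwich}. Theorems~\ref{thm:main} and~\ref{thm:collapse} follow in Section~\ref{sec:consequences}. Section~\ref{sec:related} traces the ideas taken from earlier work, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. We write $X+u$ for $X\cup\{u\}$ and $X-u$ for $X\setminus\{u\}$.

\subsection{Structures, Literals, and Rows}

Structures are finite and nonempty, relations have positive arity, and $\sz A$ is the encoding length of $A$. We assume that every element of a pattern occurs in a tuple, since other elements can be deleted. The hypergraph $H_A$ has vertex set $V(A)$ and one hyperedge for the set of entries of each tuple. Two vertices are \emph{adjacent} if some hyperedge contains both. Paths and components refer to this adjacency, and $N(D)$ is the set of vertices outside $D$ that are adjacent to a vertex of $D$.

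Structures $A,A'$ are \emph{equivalent} if $A\to A'$ and $A'\to A$. A structure is a \emph{core} if all its endomorphisms are surjective. Every $A$ is equivalent to a core, which is unique up to isomorphism and is denoted $\core(A)$.

Given $A$ and $B$, a \emph{literal} is an element of $V(A)\times V(B)$. We identify a partial map from $V(A)$ to $V(B)$ with its set of literals. It is a \emph{partial homomorphism} if it preserves every tuple whose entries all lie in its domain. A \emph{row} is a partial map $\{(a_1,z_1),\dots,(a_j,z_j)\}$ with $(a_1,\dots,a_j)\in R^A$ and $(z_1,\dots,z_j)\in R^B$ for some symbol $R$. There are at most $\sz A\sz B$ rows, each with at most $r$ literals. The restriction of a homomorphism to a hyperedge is always a row.

\subsection{Polymatroids and Width Functions}

A function $p:2^U\to\R_{\ge0}$ is a \emph{polymatroid} if $p(\emptyset)=0$ and
\begin{equation}\label{eq:local}
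 p(X)\le p(X+u),\qquad p(X+u+v)+p(X)\le p(X+u)+p(X+v)
\end{equation}
for all $X\subseteq U$ and distinct $u,v\notin X$. These conditions are equivalent to monotonicity and submodularity. The marginal value $p(u\mid X)=p(X+u)-p(X)$ does not increase as $X$ grows. Sums of polymatroids are polymatroids. So are the truncation $\min\{t,p\}$ for $t\ge0$ and the function $p\circ g:X\mapsto p(g(X))$ for any map $g$ into $U$.

A \emph{tree decomposition} of a hypergraph $H$ assigns bags $\chi(x)\subseteq V(H)$ to the nodes $x$ of a tree, so that each hyperedge lies in a bag and the nodes whose bags contain a given vertex form a nonempty subtree. A polymatroid $p$ on $V(H)$ is \emph{edge-dominated} if $p(e)\le1$ for all $e\in E(H)$. We have $\subw(H)\le k$ if, for every edge-dominated polymatroid $p$, some tree decomposition satisfies $p(\chi(x))\le k$ at all nodes. We have $\adw(H)\le k$ if this holds for the edge-dominated polymatroids of the form $p(X)=\sum_{v\in X}\nu_v$. Hence $\adw(H)\le\subw(H)$. The width of a structure is that of its hypergraph.

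\section{One Polymatroid for All Homomorphisms}\label{sec:poly}

This section concerns an arbitrary family $\cR$ of at most $m$ subsets of a finite set $U$, each of size at most $r$. Later, $U$ will be the set of literals and $\cR$ the set of rows. Fix integers $s\ge r$ and $t\ge1$, and put
\[
 \delta=\lceil 2\log(20s)\rceil .
\]

\begin{proposition}\label{prop:poly}
There is a function $b_0$ from the subsets of $U$ of size at most $s$ to $[0,t]$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $Y$ with $|Y|\le s$, the restriction of $b_0$ to $2^Y$ is a polymatroid.
\item $b_0(X)\le\log m+2+\delta rs$ for every $X\in\cR$.
\item At most $2^t+1$ sets satisfy $b_0(X)<t$. They can be listed, with their values, in time $(2^t+m)(st\log 2|U|)^{O(1)}$.
\end{enumerate}
\end{proposition}

We first distribute a bounded amount of weight over the sets. Its negative logarithm will satisfy~\eqref{eq:local} up to a small additive error, which we then remove.

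\subsection{Closing a Weighting under Projection and Join}

For $z\ge1$ let $\langle z\rangle$ be the largest power of two not exceeding $z$, and put $\langle z\rangle=0$ for $z<1$. We maintain a weight $w(X)$ for each set of size at most $s$. For $|X|<s$ write
\[
 w^+(X)=\sum_{u\notin X}w(X+u).
\]
Initially $w(X)=\langle 2^{t-1}/m\rangle$ for $X\in\cR$, and all other weights are zero. With $d=10s$, we apply the following rules for as long as one of them increases a weight.
\begin{description}
\item[Projection.] For $|X|<s$, raise $w(X)$ to $\big\langle w^+(X)/d\big\rangle$.
\item[Join.] For $|X|\le s-2$ with $w^+(X)>0$ and distinct $u,v\notin X$, raise $w(X+u+v)$ to
\[
 \left\langle\frac{w(X+u)\,w(X+v)}{d\,w^+(X)}\right\rangle .
\]
\end{description}
Weights never decrease. In particular, a join is not revoked when its denominator later grows. The next lemma shows that these outdated joins cost only a constant factor, however long the process runs.

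\begin{lemma}\label{lem:mass}
At all times, the total weight $M=\sum_Xw(X)$ is at most $2^t$.
\end{lemma}

\begin{proof}
Fix a moment. A set of size at most $s$ contributes to at most $s$ of the sums $w^+(X)$, so $\sum_Xw^+(X)\le sM$. We classify the sets by the step that gave them their present weight.

Sets that still have their initial weight contribute at most $2^{t-1}$. Sets last raised by a projection contribute at most $\sum_Xw^+(X)/d\le M/10$.

For the remaining sets, fix $X$ and an integer $i\ge0$. Consider the sets $X+u+v$ last raised by a join over $X$ at a time when $2^{i-1}<w^+(X)\le2^i$. Let $w'$ be the weighting just before the last of these joins. Then $\sum_{u\notin X}w'(X+u)\le2^i$. Different sets correspond to different unordered pairs $\{u,v\}$, so their total weight is at most
\[
 \sum_{\{u,v\}}\frac{w'(X+u)\,w'(X+v)}{d\,2^{i-1}}
 \le\frac{2^{2i}/2}{d\,2^{i-1}}=\frac{2^i}{d}.
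\]
Every $i$ that occurs satisfies $2^i<2w^+(X)$ for the present value of $w^+(X)$. Summing over $i$ gives at most $4w^+(X)/d$, and summing over $X$ gives at most $4M/10$.

Altogether $M\le2^{t-1}+M/2$.
\end{proof}

\begin{lemma}\label{lem:time}
A weighting to which neither rule applies can be reached in time $(2^t+m)(st\log2|U|)^{O(1)}$.
\end{lemma}

\begin{proof}
Store the nonzero values of $w$ and $w^+$ in balanced search trees. For each $X$, also keep the elements $u$ with $w(X+u)>0$ sorted by this weight. Changing one weight takes $O(s)$ tree operations. Maintain a queue of the sets of positive weight that have not been processed since their weight last changed.

To process $Y$, take each $u\in Y$ in turn and put $X=Y-u$. Apply the projection rule to $X$. If $|Y|<s$, also apply the join rule to $X,u,v$ for all $v\notin Y$ with
\[
 w(X+v)\ge d\,w^+(X)/w(Y).
\]
For other $v$ the rule has no effect. At most $w(Y)/d$ elements $v$ qualify, because the weights $w(X+v)$ sum to at most $w^+(X)$. None of these steps changes the weight of a set of size $|Y|$. Processing $Y$ therefore takes $O(s^2w(Y))$ tree operations. A set is processed at most once for each power of two that its weight attains. By Lemma~\ref{lem:mass}, the total number of operations after initialisation is $O(s^22^t)$.

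Suppose the queue is empty, and consider a join over $X,u,v$ with positive numerator. At the last moment when $X+u$ or $X+v$ was processed, both had their final weights. The join was satisfied immediately afterwards, and its denominator has not decreased since. So it is still satisfied. The same argument, applied to all the sets $X+u$, handles projections.
\end{proof}

\subsection{From Weights to a Polymatroid}

Let $w$ be the final weighting and define
\[
 c(X)=t-\log w(X),
\]
with $c(X)=\infty$ if $w(X)=0$. By Lemma~\ref{lem:mass}, $c$ is nonnegative and is finite on at most $2^t$ sets.

\begin{lemma}\label{lem:approx}
Let $u,v\notin X$ be distinct.
\begin{enumerate}[label=(\alph*)]
\item If $|X|<s$ and $c(X+u)+\delta\le t$, then $c(X)\le c(X+u)+\delta$.
\item Suppose $|X|\le s-2$ and $c$ is finite on $X$, $X+u$, and $X+v$. Put $\gamma=c(X+u)+c(X+v)-c(X)+\delta$. If $\gamma\le t$, then $c(X+u+v)\le\gamma$.
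\end{enumerate}
\end{lemma}

\begin{proof}
Note that $2^\delta\ge4d^2$, and that $\langle z\rangle>z/2$ for $z\ge1$. We have
\begin{equation}\label{eq:marginal}
 w^+(X)\le2d\,w(X)\qquad\text{whenever }w^+(X)\ge d\text{ or }w(X)>0.
\end{equation}
If $w^+(X)\ge d$, this follows from the projection rule. Otherwise it follows from $w(X)\ge1$.

In (a), $w^+(X)\ge w(X+u)\ge2^\delta\ge d$. Hence $w(X)\ge w(X+u)/(2d)$, which gives the claim. In (b), inequality~\eqref{eq:marginal} yields
\[
 \frac{w(X+u)\,w(X+v)}{d\,w^+(X)}
 \ge\frac{w(X+u)\,w(X+v)}{2d^2\,w(X)}
 =\frac{2^{t-\gamma+\delta}}{2d^2}
 \ge2\cdot2^{t-\gamma}\ge2 .
\]
The join rule now gives $w(X+u+v)\ge2^{t-\gamma}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
We absorb the errors in a concave function of the cardinality. For $0\le j\le s$ let $\varphi(j)=\delta\sum_{i=0}^{j-1}(s-i)$. Then $\varphi(r)\le\delta rs$, and within this range
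\[
 \varphi(j+1)-\varphi(j)\ge\delta,\qquad 2\varphi(j+1)-\varphi(j)=\varphi(j+2)+\delta .
\]
Define
\[
 b_0(X)=\min\{t,\;c(X)+\varphi(|X|)\}.
\]
We check~\eqref{eq:local}. Monotonicity is trivial if $b_0(X+u)=t$. Otherwise $c(X+u)+\delta<t$, and Lemma~\ref{lem:approx}(a) gives
\[
 b_0(X)\le c(X+u)+\delta+\varphi(|X|)\le b_0(X+u).
\]
The second inequality in~\eqref{eq:local} follows from monotonicity if $b_0(X+u)=t$ or $b_0(X+v)=t$. Otherwise none of $X$, $X+u$, $X+v$ is affected by the truncation. With $\gamma$ as in Lemma~\ref{lem:approx}(b),
\[
 b_0(X+u)+b_0(X+v)-b_0(X)=\gamma+\varphi(|X|+2).
\]
If the right side is at least $t$, it bounds $b_0(X+u+v)$. If not, then $\gamma<t$ and the lemma gives the same bound. Finally, reset $b_0(\emptyset)$ to zero. This preserves~\eqref{eq:local}, because the empty set only occurs on the smaller side. We have proved (i).

If $2^{t-1}\ge m$, every $X\in\cR$ has $w(X)>2^{t-2}/m$, and so $c(X)<\log m+2$. If $2^{t-1}<m$, then $b_0\le t<\log m+1$. In both cases (ii) holds. Part (iii) follows from Lemmas~\ref{lem:mass} and~\ref{lem:time}.
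\end{proof}

A small charge for every element extends $b_0$ to sets of all sizes. This is what lets us choose $s$ independently of the number of variables.

\begin{corollary}\label{cor:poly}
There is a polymatroid $b:2^U\to[0,t]$ such that
\[
 b(X)\le\log m+2+\delta rs+rt/s\qquad\text{for every }X\in\cR .
\]
At most $2^t+1$ sets satisfy $b(X)<t$. Each has fewer than $s$ elements, and they can be listed with their values within the time bound of Proposition~\ref{prop:poly}.
\end{corollary}

\begin{proof}
Put $b(X)=\min\{t,\,b_0(X)+t|X|/s\}$ if $|X|\le s$, and $b(X)=t$ otherwise. On the subsets of any set of size at most $s$, this is a truncated sum of polymatroids. Since $b(X)=t$ whenever $|X|\ge s$, the function $b$ is monotone on all of $2^U$. In a remaining instance of the second inequality in~\eqref{eq:local} we have $|X+u|\ge s$, so it follows from monotonicity. The other claims are inherited from $b_0$.
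\end{proof}

\section{Evaluation in Submodular-Width Time}\label{sec:eval}

The following dynamic program, in the style of Arnborg, Corneil, and Proskurowski~\cite{ACP87}, needs only a list of permitted partial maps. Different homomorphisms may use different decompositions.

\begin{lemma}\label{lem:dp}
Let $\cF$ be an explicitly given family of sets of at most $s$ literals that is closed under subsets. There is an algorithm with running time $(|\cF|+\sz B)\big(s\sz A\log(|\cF|+\sz B)\big)^{O(1)}$ that rejects if $A\not\to B$, and accepts if there are a homomorphism $h:A\to B$ and a tree decomposition of $H_A$ with $h|_{\chi(x)}\in\cF$ for every node $x$.
\end{lemma}

\begin{proof}
A \emph{state} is a pair $(\alpha,D)$, where $D\subseteq V(A)$ is nonempty and connected and $\alpha\in\cF$ is a partial map with domain $N(D)$. A \emph{move} at this state consists of a vertex $v\in D$ and a partial homomorphism $\alpha'\in\cF$ that extends $\alpha$ to $N(D)+v$. The state is \emph{solved} if it has a move such that $(\alpha'|_{N(D')},D')$ is solved for every component $D'$ of $D-v$. We accept if $(\emptyset,D)$ is solved for every component $D$ of $H_A$.

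A move $(v,\alpha')$ determines its state, since $D$ is the component containing $v$ after deleting the rest of the domain of $\alpha'$. There are thus at most $s|\cF|$ moves. Examining them in order of increasing $|D|$ gives the time bound.

If $(\alpha,D)$ is solved, then $\alpha$ extends to $D$ so that all tuples meeting $D$ are preserved. This follows by induction on $|D|$. Each such tuple either lies in $N(D)+v$, where $\alpha'$ preserves it, or meets exactly one component $D'$ and lies in $D'\cup N(D')$. Acceptance therefore implies $A\to B$.

Conversely, take $h$ and a decomposition as in the statement, and root the tree. Let $\tp(v)$ be the highest node whose bag contains $v$. We count a node as its own ancestor. We claim that $(h|_{N(D)},D)$ is a solved state whenever $D$ is nonempty and connected and $\tp(u)$ is an ancestor of $\tp(v)$ for all $u\in N(D)$ and $v\in D$.

The nodes whose bags meet $D$ form a subtree. Let $x$ be its highest node and choose $v\in D\cap\chi(x)$. Then $x=\tp(v)$. Each $u\in N(D)$ occurs in a bag of this subtree and in the bag of an ancestor of $x$, so $u\in\chi(x)$. Hence $h|_{N(D)+v}\in\cF$, and this gives a move. Every component of $D-v$ again satisfies the hypothesis of the claim, which follows by induction. It applies in particular to the components of $H_A$.
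\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eval}]
Let $\cR$ be the set of rows. Put $m=\sz A\sz B$ and $\lambda=\lceil\log m\rceil+2$.

For (a), let $\eta=\varepsilon/(2k)$ and choose
\[
 s=\lceil kr(1+\eta)/\eta\rceil,\qquad t=\lfloor(1+\eta)k(\lambda+\delta rs)\rfloor+1 .
\]
Compute $b$ by Corollary~\ref{cor:poly} and apply Lemma~\ref{lem:dp} to $\cF=\{X\mid b(X)<t\}$. Every row has value at most $L=\lambda+\delta rs+rt/s$. Since $kr/s\le\eta/(1+\eta)$,
\[
 kL\le k(\lambda+\delta rs)+\frac{\eta}{1+\eta}\,t<t .
\]
If $h:A\to B$ is a homomorphism, then $X\mapsto b(h|_X)/L$ is an edge-dominated polymatroid on $H_A$. As $\subw(A)\le k$, some tree decomposition satisfies $b(h|_{\chi(x)})\le kL<t$ at all nodes. The algorithm is therefore correct. We have $s=O_{k,\varepsilon}(r)$ and $2^t=2^{O_{k,\varepsilon}(r^2\log r)}m^{k+\varepsilon/2}$. The remaining $\varepsilon/2$ absorbs the logarithmic factors.

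For (b), note that rows have at most $n$ literals. Apply Proposition~\ref{prop:poly} with $r=s=n$ and $t=\lfloor k(\lambda+\delta n^2)\rfloor+1$. A homomorphism has exactly $n$ literals, so $b_0$ is a polymatroid on its subsets. The preceding argument applies to $b_0$ with $L=\lambda+\delta n^2$, and now $2^t=2^{O(kn^2\log2n)}m^k$.
\end{proof}

\section{Patterns Whose Core Is Unknown}\label{sec:core}

The dynamic program above uses the components of the pattern. In Theorem~\ref{thm:sandwich} the relevant components are those of the unknown structure $C$. We therefore use a consistency algorithm, which discards partial maps that cannot be extended. If the empty map survives, we build a homomorphism from $C$ recursively, one separator at a time.

The recursion needs a measure of the boundary that shrinks when the boundary is split. The value of a polymatroid need not do so, since both halves may carry the same information. We use a local measure due to Marx~\cite{Mar13}. Let $S$ be a linearly ordered set of vertices of a hypergraph, and let $p$ be a polymatroid defined on the subsets of $S$. For $v\in S$ let $N_S^<(v)$ be the set of neighbours of $v$ that precede it in $S$. The \emph{local cost} of $S$ is
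\[
 p^*(S)=\sum_{v\in S}p\big(v\mid N_S^<(v)\big).
\]
Submodularity gives $p(S)\le p^*(S)$.

\subsection{Separators of Small Local Cost}

In this subsection, $H$ is a hypergraph with $\adw(H)\le k$ for an integer $k\ge2$, and $\omega:V(H)\to\R_{\ge0}$ is a weighting of total weight $\Omega$. Put
\[
 J=\lceil\log_{25/24}(1536k)\rceil,\qquad \kappa=4(48kJ+1)=O(k\log k).
\]
An edge weighting $y:E(H)\to\R_{\ge0}$ induces vertex lengths $x(v)=\sum_{e\ni v}y(e)$. The length of a path is the sum of $x$ over all its vertices, including the endpoints. A single vertex counts as a path.

\begin{lemma}\label{lem:cut}
There are sets $P,Q\subseteq V(H)$ with $\omega(P),\omega(Q)\ge\Omega/8$ and an edge weighting of total weight at most $8kJ$ under which every $P$--$Q$ path has length at least $1$.
\end{lemma}

\begin{proof}
We begin with a minimax argument, following Lanzinger~\cite[Section~3.2]{Lan26}. Call $S$ \emph{balanced} if every component of $H-S$ has weight at most $\Omega/2$. Every tree decomposition has a balanced bag, by the usual centroid argument. So for every $\nu\ge0$ with $\nu(e)\le1$ for all hyperedges, some balanced $S$ has $\nu(S)\le k$. By the minimax theorem, there is a random balanced set $S$ with $\mathbb E\,\nu(S)\le k$ for all such $\nu$. Linear programming duality gives $y$ of total weight at most $k$ with $x(v)\ge\Pr[v\in S]$ for all $v$.

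Let $\dist(u,v)$ be the least length of a $u$--$v$ path, and let $\ball(z,\rho)=\{v\mid\dist(z,v)\le\rho\}$. Each vertex of $\ball(z,1/4)$ lies in a component of $H-S$ together with $z$ with probability at least $3/4$. Hence
\begin{equation}\label{eq:ball}
 \omega(\ball(z,1/4))\le2\Omega/3 .
\end{equation}
Put $\Delta=1/(8J)\le1/32$. It suffices to find $P$ and $Q$ at distance at least $\Delta$ and then divide $y$ by $\Delta$.

Let $F=\{v\mid x(v)\ge\Delta\}$. If $\omega(F)\ge\Omega/8$, take $P=Q=F$. Otherwise we construct disjoint \emph{clusters}, pairwise at distance at least $\Delta$, each of weight at most $2\Omega/3$, with total weight at least $19\Omega/24$. This is enough. If a cluster has weight at least $\Omega/8$, let it be $P$. If not, add clusters to $P$ until its weight first reaches $\Omega/8$. In both cases the union $Q$ of the other clusters has weight at least $\Omega/8$.

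Let $W$ be a heaviest component of $H-F$. Every other component becomes a cluster. It has weight at most $\Omega/2$, and any path leaving it meets $F$. It remains to divide $W$.

\smallskip\noindent\emph{A small net.}
Let $Z\subseteq W$ be a maximal set with pairwise distances greater than $1/8$. The balls $\ball(z,1/8)$ with $z\in Z$ cover $W$. We claim $|Z|\le64k$, and may assume $|Z|\ge2$. For $z\in Z$, take an induced path in $W$ from $z$ to another member of $Z$. Its longest prefix of length at most $1/16$ has length greater than $1/16-\Delta\ge1/32$. A hyperedge contains at most two vertices of an induced path. So the hyperedges meeting $\ball(z,1/16)$ have total $y$-weight at least $1/64$. No hyperedge meets two of these balls, and the claim follows.

\smallskip\noindent\emph{Growing balls.}
Start with $T=W$. While $\omega(T)>\Omega/24$, choose $z\in Z$ such that the sets
\[
 T_j=T\cap\ball(z,1/8+j\Delta),\qquad0\le j\le J,
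\]
satisfy $\omega(T_0)\ge\Omega/(1536k)$. By the choice of $J$, some $j<J$ has $\omega(T_{j+1})\le\frac{25}{24}\omega(T_j)$. Make $T_j$ a cluster and delete $T_{j+1}$ from $T$. This cluster has weight at most $2\Omega/3$ by~\eqref{eq:ball}. By the triangle inequality, it has distance greater than $\Delta$ from everything left in $T$.

The vertices outside the clusters lie in $F$, in the shells $T_{j+1}\setminus T_j$, or in the final $T$. Their weight is at most $\Omega/8+\Omega/24+\Omega/24=5\Omega/24$.
\end{proof}

\begin{lemma}\label{lem:sep}
Suppose all hyperedges of $H$ have at most $r$ vertices. Let $L>0$, let $p$ be a polymatroid on $V(H)$ with $p(e)\le L$ for all $e\in E(H)$, and let $v_0\in V(H)$. There is an ordered set $S\ni v_0$ with
\[
 p^*(S)\le\kappa L\qquad\text{and}\qquad|S|\le\kappa r
\]
such that every component of $H-S$ has weight at most $7\Omega/8$.
\end{lemma}

\begin{proof}
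Take $P,Q,y$ and the induced lengths $x$ from Lemma~\ref{lem:cut}. Let $f(v)$ be the least length of a path from $P$ to $v$. When $f(v)$ is finite, put $I_v=[f(v)-x(v),f(v)]$. For adjacent $u,v$ we have $f(v)-x(v)\le f(u)$ and vice versa, so $I_u$ and $I_v$ intersect.

We enlarge these intervals so that they form two nested families. Call $v$ \emph{active} if $v=v_0$, or if $f(v)<\infty$ and $x(v)>0$. Each active $v$ receives a class $\theta\in\{0,1/3\}$ and an interval $\widehat I_v$. If $v=v_0$ or $x(v)\ge1/3$, take $\theta=0$ and $\widehat I_v=\R$. Otherwise choose $j\ge0$ with $2^{-j}/6\le x(v)<2^{-j}/3$. The grids $2^{-j}\mathbb Z$ and $1/3+2^{-j}\mathbb Z$ are at distance $2^{-j}/3$, so $I_v$ avoids one of them. For the corresponding $\theta$, let $\widehat I_v$ be the interval $\theta+2^{-j}[i,i+1)$, $i\in\mathbb Z$, that contains $I_v$. Its length is at most $6x(v)$.

Order the active vertices by nonincreasing length of $\widehat I_v$. Let $N'(v)$ consist of the earlier active neighbours of $v$ in the same class. Intersecting intervals of one class are nested, and therefore
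\begin{equation}\label{eq:nested}
 \widehat I_u\supseteq\widehat I_v\qquad\text{for all }u\in N'(v).
\end{equation}
Put $\ell(v)=p(v\mid N'(v))$ for active $v$, and $\ell(v)=0$ otherwise. The vertices of a hyperedge $e$ are pairwise adjacent. By submodularity, the values of $\ell$ on one class within $e$ sum to at most $p(e)$. Thus $\ell(e)\le2L$.

Choose $\tau\in[0,1)$ uniformly, and let $S$ be the set of active $v$ with $\tau\in\widehat I_v$, in the above order. Then $v_0\in S$. By~\eqref{eq:nested}, $N'(v)\subseteq N_S^<(v)$ for $v\in S$, so $p^*(S)\le\ell(S)$. On any $P$--$Q$ path, the first vertex $v$ with $f(v)>\tau$ satisfies $f(v)-x(v)\le\tau$ and so belongs to $S$. Every component of $H-S$ therefore misses $P$ or $Q$, and has weight at most $7\Omega/8$.

Obtain $y'$ from $6y$ by adding weight $1$ on a hyperedge containing $v_0$. Its total weight is at most $\kappa/4$, and $\Pr[v\in S]\le\sum_{e\ni v}y'(e)$ for all $v$. Hence
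\[
 \mathbb E\left[\frac{\ell(S)}{2L}+\frac{|S|}{r}\right]
 \le\sum_ey'(e)\left(\frac{\ell(e)}{2L}+\frac{|e|}{r}\right)\le\frac\kappa2 .
\]
Any outcome that does not exceed the expectation has the required properties.
\end{proof}

\subsection{The Consistency Algorithm}

We now fix $A$ and $B$. Put $m=\sz A\sz B$ and choose
\[
 s=34\kappa r,\qquad L=2\big(\lceil\log m\rceil+2+\delta rs\big),\qquad K=\kappa L+1,\qquad t=8K+1 .
\]
Since $t\le17\kappa L$, we have $rt/s\le L/2$. Corollary~\ref{cor:poly} therefore gives a polymatroid $b$ on the literals with value at most $L$ on every row. Let $\cF$ be the family of partial maps $\alpha$ with $b(\alpha)<t$, and let $\cD$ be the family of their domains. Both are closed under subsets. For a partial map $\alpha$, let $b_\alpha(X)=b(\alpha|_X)$. This is a polymatroid on the domain of $\alpha$.

A \emph{plan} is a sequence $\sigma=(a_i,P_i)_{i=1}^{j}$ with $j\le s$, $a_i\in V(A)$, and $P_i\subseteq\{a_1,\dots,a_{i-1}\}$. Elements may repeat. The \emph{scope} of $\sigma$ is $\{a_1,\dots,a_j\}$. Its cost under a polymatroid $p$ is
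\[
 p(\sigma)=\sum_{i=1}^jp(a_i\mid P_i),
\]
which is at least the value of $p$ on the scope. Plans stand for images of ordered separators of the unknown structure.

A \emph{tariff} is a polymatroid $p:2^{V(A)}\to[0,t]$ with $p(e)\le L$ for all $e\in E(H_A)$ and $p(X)=t$ for all $X\notin\cD$. For every homomorphism $h:A\to B$, the function $b_h$ is a tariff.

The algorithm maintains a set of \emph{discarded} members of $\cF$, initially empty. A partial map is \emph{live} if it is a partial homomorphism and contains no discarded map. A plan $\sigma$ is \emph{answerable at $\alpha$} if there is a map $\beta$ on its scope such that $b_\beta(\sigma)<K$ and $\alpha\cup\beta$ is a live partial map. The algorithm applies the following rule until nothing changes.
\begin{quote}
Discard $\alpha\in\cF$ if there is no tariff $p$ such that $p(\sigma)\ge K$ for all plans $\sigma$ that are not answerable at $\alpha$.
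\end{quote}
It accepts if the empty map has not been discarded. Thus a surviving map need not have a cheap extension for every plan. It must, however, account for all its failures by a single tariff.

\begin{lemma}\label{lem:sound}
The algorithm accepts if $A\to B$. It runs in time $2^{O_k(r^2\log r)}m^{O(k\log k)}$.
\end{lemma}

\begin{proof}
Let $h:A\to B$ be a homomorphism. We show by induction that no restriction $\alpha$ of $h$ is discarded. As long as this holds, all restrictions of $h$ are live. Any plan with $b_h(\sigma)<K$ is then answered at $\alpha$ by the restriction of $h$ to its scope. So the tariff $b_h$ prevents the rule from applying.

For the running time, we express the existence of the tariff by a linear program. It has a variable $p(X)\in[0,t]$ for each $X\in\cD$, and all other values are the constant $t$. We require $p(\emptyset)=0$ and $p(e)\le L$ for all hyperedges. We impose monotonicity in~\eqref{eq:local} when $X+u\in\cD$, and the second inequality when $X+u,X+v\in\cD$. The other instances follow, because $\cD$ is closed under subsets and $p\le t$.

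A plan whose scope is outside $\cD$ automatically costs at least $t$. There are at most $2^{O(s^2)}|\cD|$ other plans, and each unanswerable one contributes a linear constraint. An answer $\beta$ satisfies $b(\beta)\le b_\beta(\sigma)<t$, so answerability can be tested by scanning $\cF$. At most $|\cF|\le2^t+1$ maps are discarded. The total time is thus $(2^{t+s^2}m)^{O(1)}$, where $t+s^2=O\big(\kappa\log m+\kappa^2r^2\log(\kappa r)\big)$.
\end{proof}

\subsection{Constructing a Homomorphism}

Suppose the algorithm accepts. From now on, liveness and answerability refer to its final state. Let $g:C\to A$ be a homomorphism, where $\adw(C)\le k$. The hyperedges of $H_C$ have at most $r$ vertices, and $g$ maps them onto hyperedges of $H_A$. Adjacency and local costs below are taken in $H_C$.

\begin{lemma}\label{lem:complete}
Let $D\subseteq V(C)$ be nonempty and connected, and let $W\supseteq N(D)$ be an ordered set disjoint from $D$. Let $\alpha$ be a live map with domain $g(W)$ such that $(b_\alpha\circ g)^*(W)\le8K$. Then the map $\alpha\circ g$ on $W$ extends to $D\cup W$ so that all tuples of $C$ meeting $D$ are preserved.
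\end{lemma}

\begin{proof}
We use induction on $|D|$. Write $q=b_\alpha\circ g$. We have $b(\alpha)=q(W)\le q^*(W)<t$, so $\alpha\in\cF$. Being live, $\alpha$ was not discarded. Let $p$ be a tariff witnessing this.

Put $\omega(v)=q(v\mid N_W^<(v))$ for $v\in W$, and $\omega(v)=0$ elsewhere. The total weight is at most $8K$. Apply Lemma~\ref{lem:sep} to $H_C$, the polymatroid $p\circ g$, the weighting $\omega$, and any $v_0\in D$. We obtain an ordered set $S=\{v_1,\dots,v_j\}$ with $j\le\kappa r\le s$. The plan
\[
 \sigma=\big(g(v_i),\,g(N_S^<(v_i))\big)_{i=1}^j
\]
has $p(\sigma)=(p\circ g)^*(S)\le\kappa L<K$. It is therefore answerable at $\alpha$, say by $\beta$. The map $\alpha'=\alpha\cup\beta$ is live and has domain $g(W\cup S)$. The polymatroid $q'=b_{\alpha'}\circ g$ on $W\cup S$ agrees with $q$ on subsets of $W$, and $(q')^*(S)=b_\beta(\sigma)<K$.

Let $D'$ be a component of $D\setminus S$, and let $Q$ be the component of $H_C-S$ containing it. Put $W'=S\cup(W\cap Q)$. Order this set by placing $S$ first and keeping the given orders within the two parts. Then $W'$ is disjoint from $D'$ and contains $N(D')$. All neighbours of a vertex $v\in W\cap Q$ lie in $Q\cup S$. Hence $N_W^<(v)\subseteq N_{W'}^<(v)$, and submodularity gives
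\[
 (q')^*(W')\le(q')^*(S)+\omega(Q)<K+\tfrac78\cdot8K=8K .
\]
The restriction of $\alpha'$ to $g(W')$ is live, and $|D'|<|D|$ because $v_0\in S$. By induction, we can assign values on $D'$ that, together with $\alpha'\circ g$ on $N(D')$, preserve all tuples meeting $D'$.

Use these values on each $D'$, and use $\alpha'\circ g$ on $W\cup(S\cap D)$. A tuple that meets $D$ but none of the $D'$ lies in $W\cup(S\cap D)$. Its image under $g$ is a tuple of $A$ within the domain of the partial homomorphism $\alpha'$, so it too is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
Lemma~\ref{lem:sound} gives the running time and acceptance when $A\to B$. If the algorithm accepts, the empty map is live. For any $C\to A$ with $\adw(C)\le k$, apply Lemma~\ref{lem:complete} to each component of $H_C$ with $W=\emptyset$. This yields $C\to B$.
\end{proof}

\section{Complexity Consequences}\label{sec:consequences}

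\subsection{Computing Cores and Evaluating Unions}

\begin{corollary}\label{cor:core}
Fix an integer $k\ge2$. Given $A$ with $\adw(\core(A))\le k$, one can compute $\core(A)$ in time $2^{O_k(r^2\log r)}\sz A^{O(k\log k)}$.
\end{corollary}

\begin{proof}
If $A'$ is equivalent to $A$, the algorithm of Theorem~\ref{thm:sandwich} decides $A'\to B$ correctly for every $B$, as witnessed by $C=\core(A)$. Start with $A'=A$. While $A'$ maps to the nonempty substructure obtained by deleting some element, replace $A'$ by that substructure and remove elements that occur in no tuple. Equivalence with $A$ is preserved. After $O(|V(A)|^2)$ tests, $A'$ has only surjective endomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since adaptive width is at most submodular width, Corollary~\ref{cor:core} applies with the bound $\max\{2,\lceil k\rceil\}$. Compute $\core(A)$ and apply Theorem~\ref{thm:eval}(a) to it.
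\end{proof}

A union of Boolean conjunctive queries is a list $A_1,\dots,A_j$ of patterns. It holds in $B$ if $A_i\to B$ for some $i$. It may be equivalent to a union of small width even though some $A_i$ have cores of large width.

\begin{corollary}
Fix an integer $k\ge2$. Unions of arity at most $r$ that are equivalent to a union of patterns of adaptive width at most $k$ can be evaluated in time $2^{O_k(r^2\log r)}N^{O(k\log k)}$, where $N$ is the total input size. The equivalent union need not be given.
\end{corollary}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:sandwich} on each $(A_i,B)$, and accept if some run accepts. If the union holds in $B$, we accept. Conversely, suppose $(A_i,B)$ is accepted. The union holds in the structure $A_i$, so some pattern $C$ of the equivalent union maps to $A_i$. The theorem gives $C\to B$, and hence both unions hold in $B$.
\end{proof}

\subsection{The Collapse for Classes of Structures}

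We need one external result. If $\FPT\ne\wone$ and $\cA$ is recursively enumerable, then $\pHom(\cA)\in\FPT$ implies that the cores of $\cA$ have bounded submodular width. Chen, Gottlob, Lanzinger, and Pichler~\cite[Theorem~1]{CGLP20} derived this under the Exponential Time Hypothesis from Marx's theorem. Lanzinger~\cite[Theorem~1.4 and the proof of Theorem~4.3]{Lan26} obtained it under the assumption stated here.

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Theorem~\ref{thm:main} gives (i)$\Rightarrow$(iv). The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) are immediate, and the result just quoted gives (ii)$\Rightarrow$(i). If $r^2\log r=O(\log\sz A)$, the bound in (iv) is polynomial. A polynomial-time algorithm in turn gives (ii).
\end{proof}

Only the step (ii)$\Rightarrow$(i) uses a complexity assumption or recursive enumerability.

\section{Further Details on Related Work}\label{sec:related}

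\paragraph{Algorithms for submodular width.}
Marx~\cite{Mar13} splits an instance until the numbers of extensions of partial solutions are nearly uniform, and then reads off a polymatroid from each part. Berkholz and Schweikardt~\cite{BS19} obtain the exponent $2\subw+\varepsilon$ along these lines. Jaguar~\cite{Jaguar} and Guanaco~\cite{Guanaco} reach $\subw+\varepsilon$, again by recursive splitting. Guanaco, for example, uses a binary recursion whose depth bound is exponential in the number of variables. PANDA and PANDAExpress~\cite{PANDA,Express} instead solve a disjunctive rule for each way of selecting a bag from every tree decomposition, guided by a Shannon inequality. These algorithms also support features that we do not discuss, such as free variables and, in some cases, degree constraints. Fast matrix multiplication gives smaller exponents for some patterns~\cite{AHS25}.

Section~\ref{sec:poly} borrows three ideas. Weighting tuples by subprobability measures that are marginalised, conditioned, and multiplied is the mechanism of PANDAExpress. Correcting approximate submodularity by a concave function of the cardinality is due to Marx. Truncation at the available budget is used by Marx and is central to Jaguar. The new step is to close a single weighting under all projections and joins at once, with Lemma~\ref{lem:mass} bounding the result. One may view $b$ as an efficiently computable analogue of Kolmogorov complexity, which satisfies the Shannon inequalities up to logarithmic error on each individual tuple~\cite{HRSV00}.

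\paragraph{Algorithms for cores and separators.}
Deciding a homomorphism problem without first finding the core goes back to~\cite{DKV02,CD05}. The exponents there are governed by treewidth and generalised hypertree width, neither of which is bounded in terms of adaptive width alone. Lanzinger's collapse for structures~\cite[Theorem~4.3]{Lan26} assumes bounded incidence degeneracy. It permits large tuples in sparse patterns, so its polynomial-time cases are not all covered by Theorem~\ref{thm:collapse}. Our theorem makes no sparsity assumption and also applies to classes of unbounded fractional hypertree width.

Lemma~\ref{lem:cut} combines Lanzinger's minimax argument for the fractional balanced separators of~\cite{KLSSX24} with ball growing in the manner of Leighton and Rao~\cite{LR99}. Lemma~\ref{lem:sep} is a balanced version of Marx's rounding of fractional separators by dyadic intervals~\cite{Mar13}, presented with the standard one-third shift. The use of tariffs to run this rounding inside a consistency algorithm appears to be new.

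\section{Conclusion}\label{sec:conclusion}

For every fixed arity, patterns equivalent to one of submodular width $k$ can be evaluated with data exponent $k+\varepsilon$ and polynomial query complexity. Across all arities, the only superpolynomial factor needed is a function of the arity. Both facts come from one polymatroid on literals, computed in time close to the number of its inexpensive sets.

\subsection{Open Problems}

\paragraph{Removing the arity.}
Is $\Hom(\cA)\in\PTIME$ whenever the cores of $\cA$ have bounded submodular width? Our factor $2^{O(r^2\log r)}$ arises from storing sets of $\Theta(r)$ literals and paying $\Theta(r\log r)$ for each literal to make submodularity exact. Removing it would seem to require an implicit representation of large separators of an unknown core. In the other direction, Lanzinger~\cite{Lan26} proposes tractable classes as a source of NP-intermediate problems. By Theorem~\ref{thm:main}, any such class must have $r^2\log r$ unbounded relative to $\log\sz A$.

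\paragraph{The last $\varepsilon$.}
Theorem~\ref{thm:eval} offers either polynomial query complexity or the exact exponent. Can both be achieved together, even for graphs?

\paragraph{Beyond Shannon inequalities.}
Our two rules enforce precisely the inequalities~\eqref{eq:local}. Any further rule that preserves a bound like Lemma~\ref{lem:mass} and can be applied efficiently would restrict the polymatroids that arise. Can such rules attain the entropic width of~\cite{PANDA,Jaguar}?

\end{document}
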